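# Short proofs of the weighted lower square function theorems, with the optimal n-adic constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domelevo, Ivanisvili, Petermichl, Treil and Volberg studied the best constant in $\|f\|_{L^2(w)}\le C\|Sf\|_{L^2(w)}$, where $S$ is the martingale square function. For non-homogeneous filtrations, they showed that it can be of the order of the classical $A_2$ characteristic, and that it can be infinite for a classical $A_\infty$ weight. For the $n$-adic filtration, they bounded it by $O(n[w]_\infty^{1/2})$. We give short, self-contained proofs of all three theorems. The first follows from a single explicit function, tested against power weights. Our proof of the third replaces $n$ by $\sqrt n$, which is optimal.

## 1. Introduction

### Notation

A *filtration* $\mathcal D$ is a sequence of finite partitions $\mathcal D_k$ of $(0,1]$ into intervals, called atoms. Each partition refines the previous one, and $\mathcal D_0=\{(0,1]\}$. The filtration is

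- *binary* ("non-homogeneous dyadic" in [DIPTV]) if every atom has two children;
- *$\alpha$-homogeneous* if $|I'|\ge\alpha|I|$ whenever $I'$ is a child of $I$;
- *$n$-adic* if every atom has $n\ge2$ children of equal length.

Let $\mathcal F_k=\sigma(\mathcal D_k)$, and let $E_k$ be the conditional expectation given $\mathcal F_k$. For a real integrable $f$, measurable with respect to $\sigma(\bigcup_k\mathcal F_k)$, put
$$d_k=E_kf-E_{k-1}f,\qquad Sf=\Big(\sum_{k\ge1}d_k^2\Big)^{1/2}.$$
Since $S$ annihilates constants, lower bounds for $S$ concern functions of mean zero.

A weight is a nonzero integrable function $w\ge0$. We write $\|f\|_w=\|f\|_{L^2(w)}$, and $\langle w\rangle_I$ for the average of $w$ over $I$. The classical $A_2$ characteristic is
$$[w]_{2,\mathrm{cl}}=\sup_I\,\langle w\rangle_I\langle w^{-1}\rangle_I,$$
where $I$ runs over all subintervals of $(0,1]$. Restricting $I$ to atoms gives $[w]_{2,\mathcal D}$.

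Let $M_Iw(x)$ be the supremum of $\langle w\rangle_J$ over intervals $J$ with $x\in J\subset I$. Let $M_I^{\mathcal D}w(x)$ be the same supremum over atoms $J$. The least $K$ such that
$$\langle M_Iw\rangle_I\le K\langle w\rangle_I$$
for all intervals $I$ is $[w]_{\infty,\mathrm{cl}}$. Restricting $I$ to atoms gives $[w]_{\infty,\mathrm{scl}}$. Replacing $M_I$ by $M_I^{\mathcal D}$ as well gives $[w]_{\infty,\mathcal D}$. Thus
$$1\le[w]_{\infty,\mathcal D}\le[w]_{\infty,\mathrm{scl}}\le[w]_{\infty,\mathrm{cl}}.$$

### Previous results

For every filtration, $\|f\|_w\lesssim[w]_{2,\mathcal D}\|Sf\|_w$. This follows from the bound for martingale transforms due to Thiele, Treil and Volberg [TTV] and to Lacey [L]. We shall not use it. The main theorems of [DIPTV], numbered 3.2, 3.3 and 3.4 there, are the following.

**(A)** The linear bound is optimal. For every $A\ge1$ there are a binary filtration, a weight with $[w]_{2,\mathrm{cl}}=A$, and a nonzero $f\in L^2(w)$ with $\|f\|_w\gtrsim A\|Sf\|_w$.

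**(B)** There are a binary filtration and a weight with $[w]_{\infty,\mathrm{cl}}<\infty$ for which $\|f\|_w/\|Sf\|_w$ is unbounded.

**(C)** For the $n$-adic filtration, $\|f\|_w\lesssim n\,[w]_{\infty,\mathrm{scl}}^{1/2}\|Sf\|_w$.

The proofs in [DIPTV] first reduce the problem to a testing condition, using duality and the Carleson embedding theorem. For (A), the weight and the filtration are then built from a random walk of about $A^2$ steps between two hyperbolas. A separate geometric argument controls the classical characteristic. The proof of (C) uses a Bellman functional on distribution functions, the $L\log L$ theorem for the maximal function, and a decomposition into elementary Haar functions.

Ivanisvili and Treil [IT, Theorem 2.5] later treated $\alpha$-homogeneous filtrations by a superexponential estimate and good-$\lambda$ inequalities. Their result covers the maximal function in every $L^p(w)$, with constant
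$$C_p\,\alpha^{-3/2}\big(\log(2/\alpha)\big)^{1/2}[w]_{\infty,\mathcal D}^{1/2}.$$
I know of no simpler proofs of (A)–(C) in the literature, and of no better dependence on $n$.

### What is new

**Theorem 1.** There are a binary filtration and a function $f$ of mean zero, with $1\le Sf\le\sqrt3$, that have the following property. For every $A\ge1$ there is a power weight $w$ with $[w]_{2,\mathrm{cl}}=[w]_{2,\mathcal D}=A$ such that $f\in L^2(w)$ and
$$\|f\|_w\ge\frac A6\,\|Sf\|_w.$$

**Theorem 2.** The weight $w(x)=x$ has $[w]_{\infty,\mathrm{cl}}\le2$. There are a binary filtration and bounded functions $f_N$ of mean zero such that
$$\|Sf_N\|_w=1,\qquad \|f_N\|_w^2\ge\frac{3N}{16}\qquad(N\ge1).$$

**Theorem 3.** For every $\alpha$-homogeneous filtration, every weight with $[w]_{\infty,\mathcal D}<\infty$, and every $f$ of mean zero,
$$\|f\|_w\le13\,\alpha^{-1/2}\,[w]_{\infty,\mathcal D}^{1/2}\,\|Sf\|_w.$$

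These theorems imply (A), (B) and (C). In Theorem 1, neither the filtration nor the function depends on $A$. Theorem 3 with $\alpha=1/n$ improves $n$ to $\sqrt n$ and uses the smallest of the three $A_\infty$ characteristics. Section 5 shows that this is optimal.

The proofs use none of the machinery listed above. Theorems 1 and 2 are direct computations. Theorem 3 uses orthogonality, the Cauchy–Schwarz inequality and telescoping sums, with martingale convergence to pass to the limit.

### Sources of ideas

It is known that a martingale with bounded square function may have merely exponential tails; see [SVZZ], and compare [B, Theorem 3.2]. It is also known that unweighted $L^p$ growth forces lower bounds on weighted exponents [LPR]. Theorem 1 makes this mechanism explicit, using power weights as in [Bu].

In Theorem 2, the weight $x$ and the idea of cutting off pieces from the left come from [DIPTV, §6]. The filtration written there depends on $N$. We use geometric cuts, which give explicit test functions on a single filtration.

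The splitting in Section 4 is the Doob decomposition for the measure $w\,dx$, and corresponds to the weighted Haar functions of [DIPTV, §4.2]. Changes of measure are classical in weighted martingale theory; see [BL, DM]. Our main simplification is to measure the oscillation of $\sqrt{E_kw}$, as in the theory of Hellinger processes [JS], instead of using entropy. The function $y(y-r)$ in Lemma 4 is familiar from pathwise proofs of Doob's inequality [ABPST]. The summation by parts in (4) is in the style of Garsia [G].

## 2. Proof of Theorem 1

**The function.** For $k\ge1$, split $I_k=(0,\frac1k]$ into $I_{k+1}$ and $J_k=(\frac1{k+1},\frac1k]$. Bisect every other atom. This defines a binary filtration with $I_k\in\mathcal D_{k-1}$. Put
$$d_k=\frac1k\mathbf 1_{I_{k+1}}-\mathbf 1_{J_k},\qquad f=\sum_{k\ge1}d_k.$$
Each $d_k$ is supported on $I_k$, is constant on its children, and has integral zero. The series converges in $L^1$, since $\|d_k\|_{L^1}=\frac{2}{k(k+1)}$. So $f$ has mean zero and martingale differences $d_k$. On $J_m$,
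$$f=-1+\sum_{k<m}\frac1k,\qquad (Sf)^2=1+\sum_{k<m}\frac1{k^2}\in[1,3].$$
In particular, $|f(x)|\le1+\log(1/x)$. For $x\in J_m$ with $m\ge2$,
$$f(x)=\sum_{2\le k<m}\frac1k\ \ge\ \log\frac m2\ \ge\ \log\frac{m+1}3\ \ge\ \log\frac1{3x}.\tag{1}$$

**The weight.** Given $A\ge1$, let
$$\theta=\sqrt{1-1/A},\qquad\delta=1-\theta,\qquad w(x)=\delta x^{-\theta}.$$
Then $\int_0^1w=1$, $f\in L^2(w)$, and $1/\delta=(1+\theta)A\ge A$. By Cauchy–Schwarz and (1),
$$\|f\|_w\ge\int_0^1|f|\,w\ \ge\ \int_0^{1/3}\delta x^{\delta-1}\log\frac1{3x}\,dx=\frac{3^{-\delta}}\delta\ \ge\ \frac A3\ \ge\ \frac A6\|Sf\|_w.$$

**Its characteristic.** Let $I=(a,b]$ and $c=a/(b-a)$. Rescaling and symmetrizing in $s,t$ gives
$$\langle w\rangle_I\langle w^{-1}\rangle_I=\int_0^1\!\!\int_0^1\Big(\frac{c+s}{c+t}\Big)^{\theta}ds\,dt=\int_0^1\!\!\int_0^1\cosh\Big(\theta\log\frac{c+s}{c+t}\Big)\,ds\,dt.$$
The last integrand is nonincreasing in $c\ge0$. The supremum is therefore attained at $c=0$, for instance on the atom $(0,1]$. It equals $1/(1-\theta^2)=A$. ∎

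## 3. Proof of Theorem 2

Let $w(x)=x$. On $I=(a,b]$ we have $M_Iw\le b\le2\langle w\rangle_I$, so $[w]_{\infty,\mathrm{cl}}\le2$.

Let $\ell_1=1$ and $\ell_{N+1}=2^{-N-1}\ell_N$. For each $N\ge1$, split $(0,\ell_N]$ at $\ell_{N+1}$. The right child $(\ell_{N+1},\ell_N]$ is subdivided as follows. Write $\ell=\ell_N$ and $t_i=2^i\ell_{N+1}$, so that $t_N=\ell/2$. For $i=1,\dots,N$, split $(t_{i-1},\ell]$ at $t_i$. Bisect all atoms not covered by these rules. This defines one binary filtration.

Fix $N$. The functions
$$h_i=\mathbf 1_{(t_i,\ell]}-\frac{\ell-t_i}{t_{i-1}}\,\mathbf 1_{(t_{i-1},t_i]},\qquad 1\le i\le N,$$
have integral zero, and so are martingale differences of consecutive generations. Moreover,
$$\|h_i\|_w^2\le\frac{\ell^2}2+\frac{\ell^2}{t_{i-1}^2}\cdot\frac{3t_{i-1}^2}2=2\ell^2.$$
Their sum $g_N$ equals $N$ on $(\ell/2,\ell]$. Hence
$$\|Sg_N\|_w^2\le2N\ell^2,\qquad\|g_N\|_w^2\ge\tfrac38N^2\ell^2.$$
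Take $f_N=g_N/\|Sg_N\|_w$. ∎

## 4. Proof of Theorem 3

Let $K=[w]_{\infty,\mathcal D}$. We may assume that $f=E_Nf$ for some $N$. Indeed, $S(E_Nf)\le Sf$ and $E_Nf\to f$ almost everywhere, so Fatou's lemma gives the general case.

We may also assume that $w$ is bounded below by a positive constant. Since $K\ge1$, the weight $w+\varepsilon$ has characteristic at most $K$. Since $f$ and $Sf$ are now bounded, we can let $\varepsilon\to0$ at the end.

Put
$$w_k=E_kw,\qquad r_k=\sqrt{w_k},\qquad\eta_k=E_{k-1}\big[(r_k-r_{k-1})^2\big].$$

**Lemma 4.** For $0\le j<N$, we have $E_j\sum_{k=j+1}^N\eta_k\le2Kw_j$.

*Proof.* Since $E_{k-1}(r_k^2)=r_{k-1}^2$,
$$0\le\eta_k=2r_{k-1}\,E_{k-1}(r_{k-1}-r_k).\tag{2}$$
Let $y_k=\max(r_j,\dots,r_k)$ and $u_k=y_k(y_k-r_k)$. For $k>j$ we have $y_k\ge y_{k-1}$ and $y_k\ge r_k$, so
$$u_k\ge y_{k-1}(y_{k-1}-r_k)=u_{k-1}+y_{k-1}(r_{k-1}-r_k).$$
As $r_{k-1}\le y_{k-1}$, it follows from (2) that $\eta_k\le2E_{k-1}(u_k-u_{k-1})$. Apply $E_j$ and sum over $k$. Since $u_j=0$ and $u_N\le y_N^2$,
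$$E_j\sum_{k=j+1}^N\eta_k\le2E_j\Big(\max_{j\le k\le N}w_k\Big)\le2Kw_j,$$
by the definition of $K$. ∎

The next lemma is the only place where homogeneity is used.

**Lemma 5.** For $k\ge1$, we have $|E_{k-1}(d_kw)|\le4\alpha^{-1/2}\,\eta_k^{1/2}\,\big(E_{k-1}(d_k^2w)\big)^{1/2}$.

*Proof.* Work on one atom $I\in\mathcal D_{k-1}$, with the norm $\|\cdot\|$ of $L^2(I,dx/|I|)$. The minimum $m$ of $r_k$ on $I$ is attained on a child of $I$, so $\alpha(r_{k-1}-m)^2\le\eta_k$. Therefore
$$\|r_k-m\|\le\|r_k-r_{k-1}\|+|r_{k-1}-m|\le2(\eta_k/\alpha)^{1/2}.$$
The function $d_k$ is $\mathcal F_k$-measurable and has mean zero on $I$. Also $0\le r_k^2-m^2\le2r_k(r_k-m)$. Hence
$$|\langle d_kw\rangle_I|=|\langle d_k(r_k^2-m^2)\rangle_I|\le2\,\|d_kr_k\|\,\|r_k-m\|.$$
Finally, $\|d_kr_k\|^2=\langle d_k^2w\rangle_I$. ∎

*Proof of the theorem.* Let $b_k=E_{k-1}(d_kw)/w_{k-1}$. This is the orthogonal projection of $d_k$, in $L^2(w)$, onto the $\mathcal F_{k-1}$-measurable functions. So the functions $d_k-b_k$ are pairwise orthogonal in $L^2(w)$, and $\|d_k-b_k\|_w\le\|d_k\|_w$. Put $B_0=0$ and $B_k=|b_1|+\dots+|b_k|$. Then
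$$\|f\|_w\le\Big\|\sum_{k=1}^N(d_k-b_k)\Big\|_w+\|B_N\|_w\le\|Sf\|_w+\|B_N\|_w.\tag{3}$$

The increment $B_j^2-B_{j-1}^2$ is nonnegative and $\mathcal F_{j-1}$-measurable. Lemma 4 therefore gives
$$
\begin{aligned}
\sum_{k=1}^N\int B_k^2\eta_k
&=\sum_{j=1}^N\int(B_j^2-B_{j-1}^2)\sum_{k=j}^N\eta_k\\
&\le2K\sum_{j=1}^N\int(B_j^2-B_{j-1}^2)\,w=2K\|B_N\|_w^2.
\end{aligned}\tag{4}
$$
Now use $B_N^2\le2\sum_kB_k|b_k|$, followed by Lemma 5, Cauchy–Schwarz and (4):
$$
\begin{aligned}
\|B_N\|_w^2
&\le2\sum_{k=1}^N\int B_k|b_k|\,w=2\sum_{k=1}^N\int B_k\,|E_{k-1}(d_kw)|\\
&\le8\alpha^{-1/2}\Big(\sum_{k=1}^N\int B_k^2\eta_k\Big)^{1/2}\Big(\sum_{k=1}^N\int d_k^2w\Big)^{1/2}\\
&\le8(2K/\alpha)^{1/2}\,\|B_N\|_w\,\|Sf\|_w.
\end{aligned}
$$
Since $B_N$ is bounded and $8\sqrt2<12$, we get $\|B_N\|_w\le12(K/\alpha)^{1/2}\|Sf\|_w$. Together with (3) and $K/\alpha\ge1$, this proves the theorem. ∎

**Remark.** The partial sums of $\sum(d_k-b_k)$ form a martingale for the measure $w\,dx$. Doob's $L^2$ maximal inequality, which has constant $2$, can therefore be used in (3). This gives
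$$\Big\|\sup_k|E_kf|\Big\|_w\le14\,\alpha^{-1/2}[w]_{\infty,\mathcal D}^{1/2}\|Sf\|_w,$$
which improves the dependence on $\alpha$ in the case $p=2$ of [IT, Theorem 2.5].

## 5. Optimality of Theorem 3

**Proposition 6.** Consider the $n$-adic filtration, and let $N\ge1$. There are a weight $w$ and a bounded $f$ of mean zero such that
$$[w]_{\infty,\mathcal D}=1+\frac Nn,\qquad\|f\|_w=\sqrt N\,\|Sf\|_w>0.$$
If $N=n$, then also $[w]_{\infty,\mathrm{scl}}\le4$.

*Proof.* Let $G_0=(0,1]$. Obtain $G_k$ from $G_{k-1}$ by deleting the leftmost child of each atom of $\mathcal D_{k-1}$ contained in $G_{k-1}$. Put
$$w=\mathbf 1_{G_N},\qquad f=\sum_{k=1}^N\big(\mathbf 1_{G_k}-(n-1)\mathbf 1_{G_{k-1}\setminus G_k}\big).$$
The summands are the martingale differences of $f$. On $G_N$ we have $f=N$ and $Sf=\sqrt N$, which gives the norm identity.

Let $q=1-1/n$. Then $E_kw=q^{N-k}\mathbf 1_{G_k}$ for $k\le N$. Take $I\in\mathcal D_j$ with $j<N$ and $I\subset G_j$; on every other atom $w$ is constant. For $j\le k<N$, the set $I\cap(G_k\setminus G_{k+1})$ has measure $q^{k-j}|I|/n$, and $M_I^{\mathcal D}w=q^{N-k}$ there. The set $I\cap G_N$ has measure $q^{N-j}|I|$, and $M_I^{\mathcal D}w=1$ there. Therefore
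$$\langle M_I^{\mathcal D}w\rangle_I=\Big(1+\frac{N-j}n\Big)q^{N-j}=\Big(1+\frac{N-j}n\Big)\langle w\rangle_I.$$
The factor is largest at $j=0$, which gives $[w]_{\infty,\mathcal D}=1+N/n$.

If $N=n$, every nonzero average of $w$ over an atom is at least $q^n\ge1/4$, while $M_Iw\le1$. Hence $[w]_{\infty,\mathrm{scl}}\le4$. ∎

For $N\ge n$ we have $N\ge\frac12n[w]_{\infty,\mathcal D}$. So the order $(n[w]_{\infty,\mathcal D})^{1/2}$ in Theorem 3 is attained in both parameters at once. The case $N=n$ shows that $\sqrt n$ is also the correct order in (C). The same conclusions hold for strictly positive weights: replacing $w$ by $w+\varepsilon$ increases neither characteristic, and the norms converge as $\varepsilon\to0$.
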